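\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\git}{/\!\!/}

\begin{document}

\title{A topological obstruction to symplectic resolutions of quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bellamy and Schedler's classification of the quiver
varieties that admit a symplectic resolution. Factoriality and Poisson
deformation theory are replaced by the observation that a certain principal
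bundle on a $2$-torus does not extend over a solid torus. The argument treats
all divisible roots at once. It also shows that a quiver variety with a proper
symplectic resolution has a projective one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many of the symplectic resolutions studied in representation theory are
obtained by varying the stability parameter of a Nakajima quiver variety
\cite{Nak}. When the dimension vector is divisible this procedure leaves
singularities behind, and one can ask whether they can be resolved
symplectically in some other way. Bellamy and Schedler \cite{BS} showed that,
for the indecomposable varieties, this is possible in only one situation,
modelled on O'Grady's ten-dimensional example \cite{OG}. The purpose of this
article is to prove their theorem by a more elementary route.

\subsection{Symplectic resolutions}
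Let $Q=(Q_0,Q_1)$ be a finite quiver, with loops allowed. Fix
$\alpha\in\N^{Q_0}$, $\lambda\in\C^{Q_0}$ and $\theta\in\Z^{Q_0}$ with
$\lambda\cdot\alpha=\theta\cdot\alpha=0$. We adopt the standing hypothesis of
\cite{BS}:
\begin{equation}\label{eq:assume}
\theta=0\quad\text{or}\quad\lambda\in\R^{Q_0}.
\end{equation}
Write $\M_\lambda(\alpha,\theta)$ for the quiver variety, with its reduced
structure; the definition is recalled in Section~\ref{sec:notation}. Its stable
locus carries a natural symplectic form. When this locus is dense, a
\emph{proper symplectic resolution} is a proper birational morphism from a
smooth variety $Y$, such that the pull-back of the form extends to a symplectic
form on $Y$. In general one uses the natural form on the smooth locus.

Put $p(\gamma)=1-\sum_{i\in Q_0}\gamma_i^2+\sum_{a\in Q_1}\gamma_{t(a)}\gamma_{h(a)}$.
Let $R^+_{\lambda,\theta}$ be the set of positive roots orthogonal to $\lambda$
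and $\theta$. The set $\Sigma_{\lambda,\theta}$ consists of those
$\alpha\in R^+_{\lambda,\theta}$ such that $p(\alpha)>\sum_jp(\gamma_j)$
whenever $\alpha$ is a sum of two or more elements
$\gamma_j\in R^+_{\lambda,\theta}$.

\begin{thm}\label{thm:main}
Let $\alpha\in\Sigma_{\lambda,\theta}$, and write $\alpha=n\beta$ with
$n=\gcd(\alpha)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\M_\lambda(\alpha,\theta)$ has a projective symplectic resolution;
\item[(b)] $\M_\lambda(\alpha,\theta)$ has a proper symplectic resolution;
\item[(c)] $n=1$ or $(n,p(\beta))=(2,2)$.
\end{enumerate}
\end{thm}

The equivalence of (a) and (c) is the main theorem of Bellamy and Schedler
\cite[Theorem 1.5]{BS}. They exclude proper resolutions under the additional
hypothesis that $\alpha$ is a proper multiple of an element of
$\Sigma_{\lambda,\theta}$ \cite[Theorem 1.7]{BS}. That hypothesis is not needed
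here.

Combining the proof with the product decomposition of a general quiver variety
answers, for quiver varieties, the first question in \cite[Remark 1.8]{BS}.

\begin{cor}\label{cor:general}
Let $\alpha\in\N R^+_{\lambda,\theta}$ have canonical decomposition
$\sum_in_i\sigma^{(i)}$, in the sense of \cite{CBdec,BS}. If every
$\sigma^{(i)}$ satisfies (c), then $\M_\lambda(\alpha,\theta)$ has a projective
symplectic resolution. Otherwise it has no proper symplectic resolution.
\end{cor}

\subsection{The obstruction}
The hard implication is non-existence. Following Kaledin, Lehn and Sorger
\cite{KLS}, the proof in \cite{BS} shows that for generic stability the variety
is singular, terminal and locally factorial. This uses a description of the
smooth locus, estimates for the fibres of the quotient map, Grothendieck's
theorem on factoriality of complete intersections, Drezet's descent criterion,
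openness of the factorial locus, and theorems of Flenner and Namikawa. When
$\alpha$ is not a proper multiple of an element of $\Sigma_{\lambda,\theta}$, it
also uses Namikawa's theory of Poisson deformations.

We use none of these results, nor the normality of quiver varieties. Suppose
that (c) fails and that $Y$ is a proper symplectic resolution. There are three
steps.
\begin{enumerate}
\item A symplectic form has corank one on a hypersurface. It follows that,
away from a subset of codimension two, $Y$ maps to the stable locus for a
generic stability parameter.
\item The $n\times n$ clock and shift matrices commute only up to a root of
unity. They produce a real $2$-torus in the stable locus on which the
tautological principal bundle is non-trivial.
\item By properness this torus bounds a solid torus in $Y$, which can be moved
off any subset of complex codimension two. So the bundle is trivial after all.
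\end{enumerate}
Apart from textbook material and resolution of singularities, the inputs are
Crawley-Boevey's existence theorem for simple representations, King's
construction with the Kempf--Ness theorem, and Luna's slice theorem. All three
are also used in \cite{BS}.

\subsection{Other related work}
The constructions of resolutions are not new, and we include them to make the
proof complete. Variation of stability goes back to \cite{Nak}. The blowup in
Section~\ref{sec:22} is due to O'Grady, Kaledin--Lehn and Lehn--Sorger
\cite{OG,KL,LS}, and was applied to quiver varieties in \cite{BS}. The arguments
for Proposition~\ref{prop:irr} and Lemma~\ref{lem:slice} are condensed from
those of Crawley-Boevey \cite{CBKl,CBnorm} and \cite[Section 3]{BS}.

Step (1) is a direct substitute for Namikawa's terminality criterion \cite{Nam},
in the spirit of the semismallness of symplectic resolutions \cite{Kal}. The
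numerical inequality at its end is the familiar one from \cite{KLS,BS}. The
bundle in step (2) is 't~Hooft's twisted bundle \cite{tH}, the topological form
of a cyclic algebra. Biswas, Hogadi and Holla \cite{BHH} used a ramified cyclic
algebra, placed at the $n$-fold direct sum of a stable object, to show that
desingularized moduli spaces of bundles on a curve have trivial Brauer group.
Belmans, Petrella and Torres \cite{BPT} adapted this to quivers without
relations. These are the closest precedents for steps (2) and (3). Both concern
smooth moduli stacks, whereas ours is singular. Brauer classes also appear in
connection with unresolvable nodes of Calabi--Yau threefolds in \cite{AM}. We do
not know of an earlier use of this obstruction for symplectic resolutions.

Different obstructions come from stringy $E$-functions \cite{CK} and from the
monodromy of local resolutions \cite{KS1}. Proper symplectic resolutions of
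quiver varieties that are not projective are constructed in \cite{KS2}.

\subsection{Conventions and location of the proofs}
Varieties are complex, reduced and separated, but need not be quasi-projective.
Topological arguments use the classical topology. No result of \cite{BS} is
used in proving Theorem~\ref{thm:main}.
\begin{center}
\begin{tabular}{lcl}
Theorem \ref{thm:main}, (c) $\Rightarrow$ (a) & : &
Sections \ref{sec:stab} and \ref{sec:22}\\
Theorem \ref{thm:main}, (b) $\Rightarrow$ (c) & : & Section \ref{sec:proof}\\
Corollary \ref{cor:general} & : & Section \ref{sec:cor}
\end{tabular}
\end{center}

\section{Quiver varieties}

\subsection{Notation}\label{sec:notation}
Let $V=V_\alpha$ be the space of representations of dimension $\alpha$ of the
doubled quiver, with symplectic form
$\omega=\sum_{a\in Q_1}\operatorname{tr}(dx_a\wedge dx_{a^*})$. The group
$G=\prod_i\GL_{\alpha_i}$, with Lie algebra $\g=\g_\alpha$, acts through
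$\PG=G/\C^\times$. The moment map is $\mu(x)=\sum_a[x_a,x_{a^*}]$. A
representation is $\theta$-semistable (resp.\ $\theta$-stable) if
$\theta\cdot\gamma\le0$ (resp.\ $<0$) for the dimension vector $\gamma$ of each
proper non-zero subrepresentation. Let $Z^s\subset Z$ be the stable and
semistable loci in $\mu^{-1}(\lambda)$, and set
\[
X=\M_\lambda(\alpha,\theta)=Z\git G .
\]
We write $[x]\in X$ for the image of $x\in Z$. The following standard facts
\cite{King,Nak} hold for all $\lambda$ and $\theta$.

The variety $X$ is projective over the affine variety $\M_\lambda(\alpha,0)$.
The map $Z\to X$ is a good quotient. Its closed orbits are those of the
polystable representations, that is, direct sums of stable representations with
dimension vectors orthogonal to $\theta$. The set $Z^s$ is smooth and is the
preimage of an open set $X^s\subset X$, over which it is a principal
$\PG$-bundle. The variety $X^s$ is smooth of pure dimension $2p(\alpha)$, and
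$\omega|_{Z^s}$ is the pull-back of a symplectic form on $X^s$. In particular,
$\omega|_{Z^s}$ has rank $2p(\alpha)$.

\subsection{Hyperk\"ahler twisting}
We quote one result on deformed preprojective algebras.

\begin{thm}[{\cite[Theorem 1.2]{CBmom}}]\label{thm:CB}
If $\nu\in\C^{Q_0}$ and $\alpha\in\Sigma_{\nu,0}$, then $\mu^{-1}(\nu)$ is
irreducible and contains a simple representation.
\end{thm}

\begin{prop}\label{prop:irr}
If \eqref{eq:assume} holds and $\alpha\in\Sigma_{\lambda,\theta}$, then $X$ is
irreducible and $X^s\neq\emptyset$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:CB} we may assume that $\lambda$ is real. Write
$\mu=\mu_1+i\mu_2$ with $\mu_1,\mu_2$ Hermitian, and let
$\mu_3=\frac12\sum_a([x_a,x_a^\dagger]+[x_{a^*},x_{a^*}^\dagger])$. Let
$U=\prod_i\mathrm{U}(\alpha_i)$. The Kempf--Ness theorem, in the form given in
\cite[Section 6]{King} and \cite[Section 4]{Hos}, says that $x\mapsto[x]$
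induces a homeomorphism
\[
\{(\mu_1,\mu_2,\mu_3)=(\lambda,0,-\theta)\}/U\longrightarrow X,
\]
under which $X^s$ corresponds to the points whose stabilizer in $U$ consists of
scalars. The $U$-equivariant real linear automorphism
\[
(x_a,x_{a^*})\longmapsto
\tfrac1{\sqrt2}\,(x_a+ix_{a^*}^\dagger,\ x_{a^*}-ix_a^\dagger)
\]
changes $(\mu_1,\mu_2,\mu_3)$ into $(\mu_1,-\mu_3,\mu_2)$. Applying Kempf--Ness
again, we get a homeomorphism $X\to\M_{\lambda+i\theta}(\alpha,0)$ that matches
the stable loci. Since $\Sigma_{\lambda,\theta}=\Sigma_{\lambda+i\theta,0}$,
Theorem~\ref{thm:CB} shows that $X^s$ is non-empty, connected and dense. It is
also smooth, so $X$ is irreducible.
\end{proof}

\subsection{Stability}\label{sec:stab}
From now on $\alpha=n\beta\in\Sigma_{\lambda,\theta}$, with $n=\gcd(\alpha)$,
and $g=p(\beta)$. Thus $p(m\beta)=m^2(g-1)+1$.

Choose $\eta\in\Z^{Q_0}$ orthogonal to $\alpha$, but to no vector
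$0\le\gamma\le\alpha$ other than the multiples of $\beta$. Put
$\theta'=k\theta+\eta$ with $k\gg0$. For $0\le\gamma\le\alpha$, the number
$\theta'\cdot\gamma$ has the sign of $\theta\cdot\gamma$ whenever the latter is
non-zero, and
\begin{equation}\label{eq:generic}
\theta'\cdot\gamma=0\iff\gamma\in\N\beta .
\end{equation}
We write $Z'$, $Z'^s$, $X'$, $X'^s$ for the spaces defined using $\theta'$. The
sign condition gives $Z^s\subset Z'^s\subset Z'\subset Z$. Hence there is a
morphism $\rho\colon X'\to X$, which is a symplectic isomorphism over $X^s$. It
is projective, since both varieties are projective over $\M_\lambda(\alpha,0)$.
We regard $X^s$ as an open subset of $X'$.

\begin{lem}\label{lem:generic}
The variety $X'$ is irreducible, so $\rho$ is birational. If $n>1$, then
$g\ge2$, and there is a $\theta'$-stable $M\in V_\beta$ with $\mu(M)=\lambda$.
\end{lem}

\begin{proof}
If $\theta=0$, then $Z'$ is open in the irreducible variety
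$\mu^{-1}(\lambda)$. Otherwise $\lambda$ is real, and
Proposition~\ref{prop:irr} applies because \eqref{eq:generic} implies
$\alpha\in\Sigma_{\lambda,\theta'}$.

Let $n>1$. Real roots are indivisible, so a Weyl group element moves $\alpha$
into the fundamental region. It moves $\beta$ there too, so $\beta$ is a root.
Therefore
\[
0<p(\alpha)-np(\beta)=(n-1)\bigl(n(g-1)-1\bigr),
\]
which gives $g\ge2$. By \eqref{eq:generic} we have $\beta\in\Sigma_{0,\theta'}$,
so $\mu^{-1}(0)\subset V_\beta$ has a $\theta'$-stable point. At this point
$\mu$ is a submersion to the space of elements of $\g_\beta$ of total trace
zero. Hence $\mu$ takes the value $\varepsilon^2\lambda$ at a stable point, for
small $\varepsilon\ne0$. Divide that point by $\varepsilon$.
\end{proof}

If $n=1$, then $X'=X'^s$ by \eqref{eq:generic}, and $\rho$ is a projective
symplectic resolution.

\subsection{Local structure}
Let $v\in Z'$ be polystable, with stabilizer $H$, a reductive group. Since
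$\mu(v)$ is central, $\g v$ is isotropic. Thus $W=(\g v)^\perp/\g v$ is a
symplectic $H$-module. Let $\mu_W$ be its quadratic moment map, and
$C=\mu_W^{-1}(0)$. Call a point of $C$ \emph{stable} if its orbit is closed and
its stabilizer is $\C^\times$.

\begin{lem}\label{lem:slice}
There is an analytic isomorphism from a neighbourhood of $[0]$ in $C\git H$ to a
neighbourhood of $[v]$ in $X'$, matching the stable loci and their symplectic
forms.

Moreover, for a compact subgroup $K\subset H$, there are a $K$-invariant open
ball $B\subset W$ about $0$ and a $K$-equivariant holomorphic map
$\iota\colon B\to V$, with $\iota(B\cap C)\subset Z'$, such that the isomorphism
sends $[w]$ to $[\iota(w)]$ for all $w\in B\cap C$.
\end{lem}

\begin{proof}
By reductivity we can choose $H$-module decompositions
$\g=\h\oplus\mathfrak m$ and $V=\g v\oplus W\oplus N$, with $N$ isotropic and
$W=(\g v\oplus N)^\perp$. Let $\Lambda=v+(W\oplus N)$, with projection
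$\mathrm{pr}\colon\Lambda\to W$. Then $\omega|_\Lambda=\mathrm{pr}^*\omega_W$.
For $e=w+u\in W\oplus N$ and $\xi\in\g$,
\[
\langle\mu(v+e)-\lambda,\xi\rangle=\omega(\xi v,u)+\tfrac12\omega(\xi e,e).
\]
For $\xi\in\h$ this equals $\langle\mu_W(w),\xi\rangle$. The pairing
$\omega(\xi v,u)$ between $\mathfrak m$ and $N$ is perfect. So the equations
with $\xi\in\mathfrak m$ define an $H$-stable subvariety $S\subset\Lambda$ on
which $\mathrm{pr}$ is \'etale at $v$, and
\[
\Lambda\cap\mu^{-1}(\lambda)=S\cap\mathrm{pr}^{-1}(C).
\]

Work in the affine open subset of $V$ where a semi-invariant is non-zero,
choosing one that does not vanish at $v$ and whose weight is a positive
multiple of $\theta'$. Apply Luna's slice theorem and fundamental lemma
\cite{Luna}. After $\Lambda$ is shrunk to a saturated affine neighbourhood of
$v$, each of the maps $G\times_H\Lambda\to V^{\theta'\text{-ss}}$ and $S\to W$
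induces an \'etale map of quotients and is the base change of that map. In
particular, both preserve stabilizers and closedness of orbits. Restriction
gives \'etale maps
\[
C\git H\longleftarrow(\Lambda\cap Z')\git H\longrightarrow X'
\]
respecting the stable loci. They respect the forms because
$\omega|_\Lambda=\mathrm{pr}^*\omega_W$. Take $\iota$ to be the local inverse of
$\mathrm{pr}|_S$ with $\iota(0)=v$; it is $K$-equivariant by uniqueness.
\end{proof}

The main example is $v=M^{\oplus n}$, with $M$ stable of dimension $\beta$. Here
$V=\gl_n\otimes V_\beta$, $H=\GL_n$ and $\g v=\gl_n\otimes\g_\beta M$. Hence
$W=\gl_n\otimes E$, where $E=(\g_\beta M)^\perp/\g_\beta M$ is symplectic of
dimension $2g$. In a symplectic basis of $E$,
\begin{equation}\label{eq:model}
C=\Bigl\{(x,y)\in\gl_n^g\times\gl_n^g\ \Big|\ \sum_{i=1}^g[x_i,y_i]=0\Bigr\}.
\end{equation}
The closed orbits are those of the semisimple tuples, and the stable points are
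the simple tuples.

\section{The $(2,2)$ case}\label{sec:22}

\begin{prop}\label{prop:22}
If $(n,g)=(2,2)$, then the blowup of $X'$ along the reduced subvariety
$X'\smallsetminus X'^s$ is a projective symplectic resolution of $X'$, and hence
of $X$.
\end{prop}

\begin{proof}
We must show that the blowup is smooth and that the form extends to a
non-degenerate form on it. Both assertions are analytically local on $X'$, so we
check them on the models of Lemma~\ref{lem:slice}. A polystable point that is
not stable has the form $v=M\oplus M'$, with $M,M'$ stable of dimension $\beta$.

Suppose first that $M\not\simeq M'$. Then $H$ is the diagonal torus of $\GL_2$,
acting on $V=\gl_2\otimes V_\beta$ and $\g=\gl_2\otimes\g_\beta$. Each of its two
non-zero weights occurs in $W$ with multiplicity
$\dim V_\beta-2\dim\g_\beta=2g-2=2$. So $C\git H$ is the product of $W^H$ with
the reduction of $T^*\C^2$ by the scaling action on $\C^2$. This reduction is
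the $A_1$ surface singularity, and its only non-stable point is the vertex.
Blowing up the vertex gives the symplectic resolution $T^*\mathbb P^1$.

Now let $M=M'$, so that $W=E\oplus(\mathfrak{sl}_2\otimes E)$ with $\dim E=4$.
The group $H$ acts through $\mathrm{PGL}_2=\mathrm{SO}_3$. An orthonormal basis
of $\mathfrak{sl}_2$ identifies the second summand with the triples
$(e_1,e_2,e_3)\in E^3$, and $\mu_W$ vanishes exactly when the $e_j$ span an
isotropic subspace. By the first fundamental theorem for $\mathrm{SO}_3$, the
invariants are generated by the components of
$q=e_1^2+e_2^2+e_3^2\in\Sym^2E$ and of $e_1\wedge e_2\wedge e_3$. The latter
vanishes on $C$. Therefore
\[
C\git H=E\times\mathcal N,\qquad
\mathcal N=\bigcup_{L\in\mathrm{LG}(E)}\Sym^2L\subset\Sym^2E,
\]
where $\mathrm{LG}(E)$ is the Lagrangian Grassmannian. The non-stable points are
represented by diagonal matrices, that is, by triples $(e,0,0)$. They form the
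locus $\operatorname{rk}q\le1$.

The ideal of this Veronese cone is generated by the $2\times2$ minors of $q$,
which are the components of $\wedge^2q\in\Sym^2(\wedge^2E)$. So the blowup of
$\mathcal N$ is the closure of the graph of $q\mapsto[\wedge^2q]$. If
$q\in\Sym^2L$ has rank two and $\ell$ spans $\wedge^2L$, then
$[\wedge^2q]=[\ell^2]$. Since $L\mapsto[\ell^2]$ is a closed embedding, the
blowup is
\[
\{(L,q)\mid q\in\Sym^2L\}=T^*\mathrm{LG}(E).
\]
Finally, the rank two locus is a single $\mathrm{Sp}(E)$-orbit. Up to non-zero
constants, $q\in\Sym^2E\simeq\mathfrak{sp}(E)^*$ is the moment map both for the
reduced form and for the cotangent form. Both are therefore non-zero multiples
of the Kirillov--Kostant form on this orbit. So the reduced form extends to a
symplectic form on $T^*\mathrm{LG}(E)$.
\end{proof}

\section{Non-existence of resolutions}

In Sections~\ref{sec:div}--\ref{sec:proof} we assume that $n\ge2$ and
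$(n,g)\ne(2,2)$. Suppose that $\pi\colon Y\to X$ is a proper symplectic
resolution, with form $\omega_Y$. Over $X^s$ the map $\pi$ pulls a symplectic
form back to a symplectic form, so it is \'etale there. Being proper and
birational, it is an isomorphism over $X^s$. Thus $X^s$ is also an open subset
of $Y$.

\subsection{Divisors on a symplectic resolution}\label{sec:div}

\begin{prop}\label{prop:codim}
The inclusion $X^s\subset X'^s$ extends to a morphism
$\psi\colon Y^\circ\to X'^s$, where $Y^\circ\subset Y$ is open and its
complement has codimension at least two.
\end{prop}

\begin{proof}
Since $\rho$ is proper and $Y$ is smooth, the rational map
$\psi=\rho^{-1}\pi$ is a morphism $Y_1\to X'$ on an open set $Y_1\supset X^s$
whose complement has codimension at least two. We must show that no prime
divisor $D\subset Y_1$ is mapped into $X'\smallsetminus X'^s$. Suppose that $D$
is such a divisor.

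Let $P$ be the closure in $Y_1\times_{X'}Z'$ of the preimage of
$X^s\subset Y_1$. This preimage is $Z^s$, so $P$ is irreducible and $G$-stable.
Choose a resolution of singularities $\widetilde P\to P$, with projections
$a\colon\widetilde P\to Y_1$ and $b\colon\widetilde P\to V$. Then
\begin{equation}\label{eq:forms}
a^*\omega_Y=b^*\omega
\end{equation}
on $\widetilde P$, because this holds over $X^s$.

Good quotients commute with base change in characteristic zero. Hence the image
of $P$ in $Y_1$ is closed, and so is all of $Y_1$. The fibre of $P$ over a point
of $D$ is a non-empty closed $G$-stable subset of $Z'$. It therefore contains a
polystable orbit, which is not stable. By \eqref{eq:generic}, this orbit meets
one of the finitely many smooth varieties of block diagonal representations
\[
Z_{\mathbf m}=\{M_1\oplus\dots\oplus M_k\mid M_j\in V_{m_j\beta}
\text{ is $\theta'$-stable},\ \mu(M_j)=\lambda\}\subset V,
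\]
where $k\ge2$, $m_j\ge1$ and $\sum m_j=n$. So, for some $\mathbf m$, the set
$a^{-1}(D)\cap b^{-1}(Z_{\mathbf m})$ dominates $D$. By generic smoothness it
contains a non-empty smooth locally closed subvariety $F$ that maps submersively
to the smooth locus of $D$.

Restrict \eqref{eq:forms} to $F$. The left side has rank $2p(\alpha)-2$, the
rank of $\omega_Y$ on a hypersurface. The right side has rank at most
$\sum_j2p(m_j\beta)$, the rank of $\omega$ on $Z_{\mathbf m}$. Since $g\ge2$, we
obtain
\[
1\ \ge\ p(\alpha)-\sum_jp(m_j\beta)
\ =\ 2(g-1)\sum_{i<j}m_im_j-(k-1)\ \ge\ (k-1)^2 .
\]
Thus $k=2$ and $(g-1)m_1m_2=1$. This says that $(n,g)=(2,2)$, which we have
excluded.
\end{proof}

\subsection{A twisted family}
Let $\zeta=e^{2\pi i/n}$. Let $c=\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$,
and let $d$ be the cyclic permutation matrix with
\begin{equation}\label{eq:heis}
cd=\zeta dc .
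\end{equation}
We regard $c$ and $d$ as elements of the stabilizer $\GL_n\subset G$ of
$M^{\oplus n}$, with $M$ as in Lemma~\ref{lem:generic}. Their images in $\PG$
generate a group $A\simeq(\Z/n)^2$. Let $A$ act on $\C^2$ by
$c(s,t)=(\zeta s,t)$ and $d(s,t)=(s,\zeta t)$. Put
$\Delta=\{(s,t):|s|,|t|<2\}$ and $z_0=(1,1)$.

\begin{lem}\label{lem:family}
There is an $A$-equivariant holomorphic map $\phi\colon\Delta\to Z'$ with
$\phi(z_0)\in Z^s$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:slice} at $M^{\oplus n}$ with $K=\mathrm U(n)$, so that $C$
is given by \eqref{eq:model}. Consider the points $(x,y)\in B\cap C$ for which
$x_1,\dots,x_g$ generate the matrix algebra. They form an open set of stable
points. It is non-empty: as $g\ge2$, we can take $y=0$ and let $x_1,x_2$ be
small multiples of $c,d$. Its image in $X'$ is open, and so meets the dense set
$X^s$. Fix such a point $w=(x,y)$ with $\iota(w)\in Z^s$.

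We extend $w$ to an equivariant polynomial map $\mathbf w\colon\C^2\to C$. The
orbit $Az_0$ is free, so there is a polynomial $\chi$ equal to $1$ at $z_0$ and
to $0$ on the rest of the orbit. For a polynomial map $h\colon\C^2\to\gl_n^g$,
the map
\[
h^A(z)=\sum_{a\in A}\chi(az)\,a^{-1}\cdot h(az)
\]
is equivariant and agrees with $h$ at $z_0$. Let $\mathbf x=x^A$, where $x$ is
viewed as a constant map. Consider the linear maps
\[
L_z\colon\gl_n^g\to\mathfrak{sl}_n,\qquad
L_z(y')=\sum_i[\mathbf x_i(z),y'_i].
\]
Only scalars commute with all the $x_i$, so $L_{z_0}$ is surjective, by the
trace pairing. By Cramer's rule, $y\in\ker L_{z_0}$ extends to a rational
solution of $L_z(h(z))=0$ that is regular at $z_0$. Clearing denominators gives
a polynomial solution $h$ with $h(z_0)=y$. Since $\mathbf x$ is equivariant,
$h^A$ is again a solution. Put $\mathbf w=(\mathbf x,h^A)$.

The condition $\iota(\varepsilon w)\notin Z^s$ defines an analytic subset of the
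disc $\{\varepsilon\in\C\mid\varepsilon w\in B\}$. This subset does not contain
$1$, so it is discrete. Choose $\varepsilon$ outside it and so small that
$\varepsilon\mathbf w(\Delta)\subset B$. Then
$\phi(z)=\iota(\varepsilon\mathbf w(z))$ has the required properties.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{sec:proof}
Section~\ref{sec:stab} and Proposition~\ref{prop:22} show that (c) implies (a),
and (a) clearly implies (b). It remains to derive a contradiction from the
existence of $Y$.

By equivariance, the formula $f(s^n,t^n)=\rho([\phi(s,t)])$ defines a
holomorphic map $f$ to $X$ from the bidisc $\Delta'=\{(u,v):|u|,|v|<2^n\}$. The
set $J=f^{-1}(X\smallsetminus X^s)$ is a proper analytic subset of $\Delta'$.
Since $\pi$ is proper, the component of $\Delta'\times_XY$ that dominates
$\Delta'$ is a proper modification of the smooth surface $\Delta'$. It is
therefore an isomorphism outside a closed discrete set $I\subset\Delta'$, and
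$f$ lifts to a holomorphic map $\tilde f\colon\Delta'\smallsetminus I\to Y$.

The union of $I$ and the components of $J$ other than $\{u=0\}$ is closed, and
meets $\{u=0\}$ in a discrete set. Choose $r_2>0$ so that this union misses the
circle $\{u=0,\ |v|=r_2^n\}\subset\Delta'$. For small $r_1>0$ it also misses the
solid torus
\[
T=\{|u|\le r_1^n,\ |v|=r_2^n\}.
\]
Thus $\tilde f$ is defined on $T$ and maps $\partial T$ into
$X^s\subset Y^\circ$.

By Proposition~\ref{prop:codim}, the closed set $Y\smallsetminus Y^\circ$ is a
finite union of submanifolds of the manifold $Y$, each of real codimension at
least four. Since $\dim_\R T=3$, transversality allows us to perturb
$\tilde f|_T$, keeping it fixed on $\partial T$, to a map $T\to Y^\circ$.
Composing with $\psi$ gives a continuous map $T\to X'^s$ that agrees with $f$ on
$\partial T$. The pull-back of the principal bundle $Z'^s\to X'^s$ to $T$ is
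trivial, because $T$ is homotopy equivalent to a circle and $\PG$ is connected.
In particular, $f|_{\partial T}$ has a continuous lift
$\sigma\colon\partial T\to Z'^s$.

For $(a,b)\in\R^2$ put $s=r_1e^{2\pi ia/n}$ and $t=r_2e^{2\pi ib/n}$. The points
$\phi(s,t)$ and $\sigma(s^n,t^n)$ lie in the same fibre of the principal bundle.
So there is a unique continuous map $\gamma\colon\R^2\to\PG$ with
$\phi(s,t)=\gamma(a,b)\cdot\sigma(s^n,t^n)$. The equivariance of $\phi$ gives
\[
\gamma(a+1,b)=c\,\gamma(a,b),\qquad\gamma(a,b+1)=d\,\gamma(a,b).
\]
Lift $\gamma$ to a map $\tilde\gamma$ into the finite cover
$\{(h_i)\in G\mid\prod_i\det h_i=1\}$ of $\PG$. The continuous function
$\tilde\gamma(a+1,b)\tilde\gamma(a,b)^{-1}$ takes values in a finite set of
scalar multiples of $c$, so it is a constant $c'$. Likewise
$\tilde\gamma(a,b+1)\tilde\gamma(a,b)^{-1}$ is a constant scalar multiple $d'$
of $d$. Then
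\[
c'd'\,\tilde\gamma(0,0)=\tilde\gamma(1,1)=d'c'\,\tilde\gamma(0,0).
\]
Hence $cd=dc$, contradicting \eqref{eq:heis}. \qed

\subsection{The proof of Corollary \ref{cor:general}}\label{sec:cor}
Here, and only here, we use the decomposition theorem \cite{CBdec},
\cite[Theorem 1.4(a)]{BS}. It gives an isomorphism of symplectic varieties
\[
\M_\lambda(\alpha,\theta)\simeq\prod_iS^{n_i}\M_\lambda(\sigma^{(i)},\theta),
\]
where $\sigma^{(i)}\in\Sigma_{\lambda,\theta}$. Moreover $n_i=1$ whenever
$p(\sigma^{(i)})>1$; see \cite[Proposition 1.2]{CBdec}.

Suppose that every $\sigma^{(i)}$ satisfies (c). The factors with
$p(\sigma^{(i)})=0$ are points, and those with $p(\sigma^{(i)})>1$ are resolved
by Theorem~\ref{thm:main}. If $p(\sigma^{(i)})=1$, the theorem resolves
$\M_\lambda(\sigma^{(i)},\theta)$ by a symplectic surface. The Hilbert scheme of
$n_i$ points on that surface is a projective symplectic resolution of the
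symmetric power.

Suppose instead that some $\sigma^{(i)}$ fails (c). Then $p(\sigma^{(i)})>1$ by
Lemma~\ref{lem:generic}, so $n_i=1$. A proper symplectic resolution of the
product would restrict to one of $X\times S$, where
$X=\M_\lambda(\sigma^{(i)},\theta)$ and $S$ is a smooth symplectic dense open
subset of the product of the other factors. Repeat Sections~\ref{sec:div} and
\ref{sec:proof} with $X$, $X'$, $Z'$, $Z_{\mathbf m}$ and $V$ multiplied by $S$.
Both ranks in the proof of Proposition~\ref{prop:codim} increase by $\dim S$, so
the inequality is unchanged. Taking $\phi$ constant in the $S$ direction, we
reach the same contradiction. \qed

\end{document}
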